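# On Binary Trees in Crossing-Critical Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the largest height of a complete binary tree that has a subdivision in a $k$-crossing-critical graph. This has been open since Hliněný proved that these graphs have bounded path-width. The answer is $\Theta(k)$, whereas the previous upper bound was $O(k^3\log k)$. For the proof, we cut two drawings along common uncrossed walls and recombine the pieces. This shows that every vertex is joined to the crossings of an optimal drawing by two short disjoint routes. We also show that the largest tree-width of a $k$-crossing-critical graph is $\Theta(k)$, and that the path-width is $O(k^2)$. The matching lower bounds come from a tile built of touching traversing paths.

## 1 Introduction

A graph is *$k$-crossing-critical* if it cannot be drawn with fewer than $k$ crossings, but deleting any edge makes this possible. These graphs play for the crossing number the role that $K_5$ and $K_{3,3}$ play for planarity. Širáň [18] and Kochol [13] showed that they form infinite families already for small $k$. A full description is known only for $k\le2$, up to finitely many graphs [3].

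For general $k$, one asks what these graphs cannot contain. Their degrees need not be bounded [6], but their tree-width is bounded in terms of $k$, as Geelen, Richter and Salazar proved [7]. Hliněný [11] then confirmed the conjecture that even their path-width is bounded. This result underlies the structure theorem of Dvořák, Hliněný and Mohar [5].

Hliněný's theorem is a statement about binary trees. Let $f(k)$ be the largest height of a complete binary tree that has a subdivision in some $k$-crossing-critical graph. He proved that $f(k)=O(k^3\log k)$, which gives path-width $2^{O(k^3\log k)}$, and he constructed graphs showing that $f(k)$ is at least about $k$ [10,11]. The order of growth of $f$ was left open, and to our knowledge neither bound has been improved since. A later theorem of Groenland, Joret, Nadara and Walczak [8] turns the cubic bound into a polynomial bound on path-width, though not one below $k^4\log k$.

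We show that the true order is linear.

**Theorem 1.1.** *For every $k\ge1$,*
$$2k-2\;\le\; f(k)\;\le\; 50000\,(2.5k+16).$$
*Moreover, the largest tree-width of a $k$-crossing-critical graph is $\Theta(k)$, and every such graph has path-width $O(k^2)$.*

Our construction draws on the method by which Bokal, Bračič, Derňár and Hliněný [1] build critical graphs with prescribed degrees. It has two parts. First, edge-disjoint traversing paths that touch at vertices fill a tile with critical edges, and twisted pairs count the crossings exactly. Second, pieces are glued along walls so that their crossing numbers add up, as in the zip product [2]. We use the first part for the lower bounds. The proof of the upper bounds loosely resembles the second part: we find walls along which a given graph falls into pieces with independent crossing counts, and conclude that no critical edge is separated by such walls from all the crossings.

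Redrawing behind uncrossed cycles is an established technique in this area [9,11]. What is new here is to treat all the walls at once, with one vertex or face exempted, and to descend a binary tree at a constant loss per step. The paper is organized as follows.

- Section 2 collects the definitions and tools.
- Section 3 gives the construction for the lower bounds (Theorem 3.1).
- Section 4 compares an optimal drawing of a critical graph with a drawing of the graph minus an edge (Lemma 4.1).
- Section 5 deduces that the planarized drawing has small diameter and contains short pairs of disjoint paths (Lemmas 5.1 and 5.2).
- Section 6 bounds the height of binary trees (Theorem 6.1) and completes the proof of Theorem 1.1.
- Section 7 states what remains open.

## 2 Preliminaries

Graphs are finite and may have parallel edges. Drawings are on the sphere or in the plane. Logarithms are to base 2.

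### 2.1 Crossing number

The *crossing number* $\operatorname{cr}(G)$ is the least number of crossings in a drawing of $G$, and a drawing attaining it is *optimal*. In an optimal drawing, adjacent edges do not cross and no two edges cross twice. For a subgraph $B$ and a drawing $D$, we write $\operatorname{cr}_D(B)$ for the number of crossings of $D$ between two edges of $B$.

We call a graph with at least one edge *critical* if $\operatorname{cr}(G-e)<\operatorname{cr}(G)$ for all its edges $e$. Every $k$-crossing-critical graph is critical.

**Theorem 2.1 ([16]).** *If $G$ is $k$-crossing-critical, then $\operatorname{cr}(G)\le 2.5k+16$.*

The factor $2.5$ has recently been lowered to $1.5$ [4], but any linear bound is enough for us.

### 2.2 Trees and width

Let $B_h$ be the complete binary tree of *height* $h$, which has $2^h$ leaves. We write $\operatorname{tw}$ and $\operatorname{pw}$ for tree-width and path-width.

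**Theorem 2.2 ([17]).** *A planar graph of radius $r$ has tree-width at most $3r+1$.*

**Theorem 2.3 ([8]).** *A graph of path-width at least $th+2$ has tree-width at least $t$ or contains a subdivision of $B_{h+1}$.*

We also use the standard fact that minimal separators of a simple plane triangulation induce cycles (see [14] for background). We need it in this form: if $U$ and $I$ are connected vertex sets, $I$ is disjoint from $U$ and from its neighbourhood $N(U)$, and every vertex of $N(U)$ has a neighbour in $I$, then $N(U)$ induces a cycle.

### 2.3 Tools for cutting and joining drawings

A *tile* is a graph with two sequences of wall vertices, to be drawn in a square with the walls on opposite sides [15]. Two disjoint paths joining the walls are *twisted* if their ends alternate around the square. They then cross in every such drawing.

A *bridge* of a subgraph $J\subseteq G$ is either an edge outside $J$ with both ends in $J$, or a component of $G-V(J)$ together with all edges incident with it. Its vertices in $J$ are its *attachments*.

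The next lemma says that a bridge of an uncrossed cycle behaves like a tile, and can be exchanged between drawings. It is known in essence, and we include a proof.

**Lemma 2.4.** *Let $D$ be an optimal drawing of a 2-connected graph $G$, and let $C$ be a cycle with no crossed edge in $D$. Let $B$ be a bridge of $C$ whose edges cross only one another in $D$. Then every drawing $D'$ of $C\cup B$ in which $C$ is uncrossed has at least $\operatorname{cr}_D(B)$ crossings.*

*Proof.* In either drawing, the part of $B$ outside $C$ is connected, so it lies in one of the two discs bounded by $C$. The attachments of $B$, of which there are at least two, cut $C$ into segments.

Consider a face of the drawing of $C\cup B$ in that disc, and suppose its boundary contains two points of $C$. An arc through the face between these points splits the disc into two parts, one of which misses $B$. Hence the face runs along one segment and meets $C$ only in that segment.

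Every other bridge drawn by $D$ in this disc has at least two attachments and does not cross $B$, so it lies in such a face. We may therefore replace the drawing of $B$ by the one from $D'$, and move the contents of the face along each segment into the new face along the same segment. The resulting drawing of $G$ has $\operatorname{cr}(G)-\operatorname{cr}_D(B)+\operatorname{cr}_{D'}(B)$ crossings. The claim follows from the optimality of $D$. ∎

## 3 Crossing-Critical Graphs with Deep Binary Trees

We begin with the construction, which is a simplified relative of Hliněný's crossed belts [10,12].

Call a polygonal plane drawing *monotone* if its vertices have distinct $x$-coordinates and every vertical line meets each edge at most once. Its *width* is the largest number of edges met by a vertical line that contains no vertex.

**Theorem 3.1.** *If a connected graph $F$ has a monotone plane drawing of width at most $k$, then some $k$-crossing-critical graph contains a subdivision of $F$.*

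*Proof.* Place a point $s$ to the left of the drawing and a point $t$ to its right. We draw $k$ monotone curves from $s$ to $t$ so that each edge of $F$ is covered by exactly one of them. Sweep from left to right, and call a curve idle while it follows no edge. At each vertex, the curves arriving along edges continue along the edges leaving to the right. Surplus curves become idle, and a shortage is filled by idle curves. There are enough of these because the width is at most $k$.

Route the idle curves in general position, and turn every point where curves meet into a vertex. This gives a plane graph $L$ that contains a subdivision of $F$ and is the union of $k$ edge-disjoint monotone $s$–$t$ paths $P_1,\dots,P_k$.

Add a wheel with rim $s,a,t,b$, where $a$, $b$ and the centre are new vertices. Replace each edge of the wheel by $2k$ parallel edges, and add one edge $ab$. Call the resulting graph $G$.

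Suppose that $G$ has a drawing with fewer than $k$ crossings. At most $2k-2$ edges are crossed, so some copy of the wheel is uncrossed. Only its rim face is incident with both $s$ and $t$, and only this face is incident with both $a$ and $b$. So $L+ab$ is drawn in this face as a tile, in which every pair $\{P_i,ab\}$ is twisted. The paths are edge-disjoint, so there are at least $k$ crossings, a contradiction. Hence $\operatorname{cr}(G)\ge k$.

Now let $e$ be an edge of $L$. Draw the wheel around $L$, with $a$ above and $b$ below. Let $ab$ pass through $L$ along a vertical line that meets $e$ and no vertex. It crosses each $P_i$ once, so $\operatorname{cr}(G-e)\le k-1$.

A minimal subgraph of $G$ with crossing number at least $k$ is $k$-crossing-critical, and by the previous paragraph it contains $L$. ∎

**Corollary 3.2.** *For every $k\ge1$ we have $f(k)\ge2k-2$. For every $k\ge3$, some $k$-crossing-critical graph has tree-width at least $k-1$.*

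*Proof.* A slightly sheared $(k-1)\times(k-1)$ grid is monotone of width at most $k$, and it has tree-width $k-1$.

For the first claim, which is trivial for $k=1$, we draw $B_{2j}$ with width at most $j+1$ for each $j\ge1$. We also ensure that nothing lies above the root, and that vertical lines close to the root meet only one edge.

Put four drawings $T_1,\dots,T_4$ of $B_{2j-2}$ side by side; for $j=1$ they are single points. Join the roots of $T_1$ and $T_4$ by a monotone curve passing above everything between them. On this curve, place a vertex almost above the root of $T_2$, the new root between $T_2$ and $T_3$, and a vertex almost above the root of $T_3$. Join the first and last of these to the roots below them by steep edges.

The curve raises the width by one. A vertical line through a steep edge meets at most three edges, and at most two if $j=1$. So the width is at most $j+1$, and Theorem 3.1 applies with $j=k-1$. ∎

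## 4 Comparing Two Drawings

Throughout Sections 4 and 5, $G$ is a simple 2-connected critical graph, $c=\operatorname{cr}(G)$, and $D$ is an optimal drawing of $G$.

Let $H$ be the plane graph obtained from $D$ by turning the crossings into vertices. It is simple. It is also 2-connected: if a crossing were a cut vertex of $H$, then either $G$ would have a cut edge, or reflecting one side would remove that crossing.

Let $\Delta$ be obtained from $H$ by placing a new vertex in each face and joining it to all vertices on the boundary of that face. Then $\Delta$ is a simple triangulation. We call its vertices *nodes*, so a node is a vertex of $G$, a crossing, or a face of $H$.

Let $X$ consist of the crossings of $D$ and the ends of the edges crossed in $D$. Then $|X|\le5c$.

Fix a vertex $x$ of $G$, an edge $e$ incident with $x$, and a drawing $D'$ of $G-e$ with fewer than $c$ crossings. Let $W$ consist of $X$, the ends of $e$, and the ends of the edges crossed in $D'$. Then $|W|\le9c$.

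A *hop* is a path in $\Delta$ of length at most 16 with both ends in $W$. For a node $p\ne x$, let $K=K(p)$ be the set of nodes of $W$ that can be reached from $x$ by a sequence of hops avoiding $p$. A crossing of $D$ is *near* if one of its two edges has an end in $K$, and *far* otherwise.

**Lemma 4.1.** *For every node $p\neq x$, the number $n$ of near crossings satisfies $n\ge1$ and $|K|\le9n$.*

Informally, $K$ is surrounded by a wide zone that neither drawing disturbs. Everything beyond this zone can be taken over from $D'$, so the saving achieved by $D'$ must be made inside the zone.

*Proof.* For a node $u$, let $\delta(u)$ be the least length of a path in $\Delta$ from $K$ to $u$ that does not have $p$ as an interior node. The following facts are immediate.

1. If $u\ne p$ and $u'$ is adjacent to $u$, then $\delta(u')\le\delta(u)+1$. Every node $u\notin K$ has a neighbour $u'\ne p$ with $\delta(u')=\delta(u)-1$.
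2. Every node of $W\setminus(K\cup\{p\})$ has $\delta\ge17$.
3. For $j\ge8$, the set $I_j=\{u\ne p:\delta(u)\le j\}$ is connected, because every node of a hop is within distance 8 of one of its ends.

For a crossing $\xi$ of $D$, let $W_\xi\subseteq X$ be the set of nodes on its two edges. The set $W_\xi\setminus\{p\}$ is connected in $H$, unless $p$ is a crossing in $W_\xi$. In that case, the four neighbours of $p$ in $H$ belong to $X$, and consecutive ones share a face. It follows in both cases that:

4. If $\xi$ is near, then $W_\xi\setminus\{p\}\subseteq K$. If $\xi$ is far, then $W_\xi\setminus\{p\}$ lies in one component of the subgraph of $\Delta$ induced by the nodes with $\delta>14$.

*Step 1: the walls.* Let $m\in\{9,14\}$, and let $U$ be a component of the subgraph of $\Delta$ induced by the nodes with $\delta>m$. By (1), every node of $N(U)$ other than $p$ has $\delta=m$, and every node of $N(U)$ has a neighbour in $I_{m-1}$. By (3) and Section 2.2, $N(U)$ induces a cycle. Thus $\Gamma=N(U)\setminus\{p\}$ induces a path or a cycle, with at least two nodes.

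Let $J(U)$ be the union of the boundary cycles of those faces of $H$, other than $p$, that are incident with a vertex of $H$ in $\Gamma$. We record its properties.

- *$J(U)$ is 2-connected.* The faces other than $p$ around a vertex can be listed so that consecutive ones share an edge. Consecutive vertices of $H$ along $\Gamma$ lie on a common face other than $p$, since no two face nodes are adjacent in $\Delta$.
- *$J(U)$ contains every vertex of $H$ in $N(U)$.* This includes $p$ if it is such a vertex, because $p$ then has a neighbour in $\Gamma$.
- *Every node of $J(U)$ other than $p$ satisfies $|\delta-m|\le2$.* This follows from (1). By (2), such a node is not in $W$.

So every edge of $J(U)$ has an end outside $W$. It is therefore a whole edge of $G-e$, crossed in neither $D$ nor $D'$. In particular, $N(U)$ contains no crossing.

*Step 2: the pieces.* Let $\xi$ be a far crossing. Let $U'\subseteq U$ be the components for $m=14$ and $m=9$, respectively, that contain $W_\xi\setminus\{p\}$. Put $J=J(U)$ and $J'=J(U')$. These graphs have no common node except possibly $p$.

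Each of the two edges at $\xi$ has an end in $U'\setminus\{p\}$. As $G$ is 2-connected, this end is joined to $x$ by a path of $G$, which avoids $p$ if $p$ is a vertex of $G$. Follow this path in $H$ until it first leaves $U'$. It then reaches a vertex of $J'-p$, and it has not met $J$. The graph $J'-p$ is connected and disjoint from $J$. Hence both edges at $\xi$ belong to the same bridge of $J$ in $G$. We denote this bridge by $B_\xi$.

A path of $G$ can leave $U$ only through a vertex of $J$. So every edge of $B_\xi$ has an end in $U$, and all nodes on this edge lie in $U\cup N(U)$. This has three consequences.

- No edge of $B_\xi$ has an end in $K$. In particular, $e\notin B_\xi$.
- The edges of $B_\xi$ cross only one another in $D$. Indeed, a crossing on such an edge is far by (4), and it belongs to the same component $U$. Its two edges therefore lie in one bridge of $J$.
- The bridges of two far crossings are equal or edge-disjoint. Either they are bridges of the same graph $J$, or they come from different components $U$.

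*Step 3: the count.* In $D$, the bridge $B_\xi$ lies in a face of $J$. This face is bounded by a cycle $C$, and $B_\xi$ is a bridge of $C$. The drawing $D'$ contains a drawing of $C\cup B_\xi$ in which $C$ is uncrossed. By Lemma 2.4,
$$\operatorname{cr}_D(B_\xi)\le\operatorname{cr}_{D'}(B_\xi).$$

Let $n'$ be the number of crossings of $D'$ that involve an edge with an end in $K$. Summing over the distinct bridges $B=B_\xi$, we obtain
$$n+\sum_B\operatorname{cr}_D(B)\;=\;c\;>\;n'+\sum_B\operatorname{cr}_{D'}(B).$$
Hence $n>n'\ge0$.

At most $5n$ nodes of $K$ lie in $X$, because each of them is a near crossing or an end of an edge through one. At most $4n'$ are ends of edges crossed in $D'$, and at most two are ends of $e$. Thus $|K|\le5n+4(n-1)+2\le9n$. ∎

## 5 Short Paths to the Crossings

We draw two conclusions from Lemma 4.1. The first uses the bound on $|K|$.

**Lemma 5.1.** *Every shortest path in $\Delta$ has at most $582c$ nodes. Consequently, $\operatorname{tw}(G)\le1750c$.*

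*Proof.* Apply Lemma 4.1 to a vertex $x$ of $G$, with any $p\neq x$. The $n$ near crossings lie within distance $16(|K|-1)+1\le144n$ of $x$. A crossing is at distance 0 from itself, and a face node is adjacent to a vertex of $H$. So every node $u$ has an integer $n_u\ge1$ such that the ball of radius $145n_u$ around $u$ contains at least $n_u$ crossings.

Let $u_1,\dots,u_\ell$ be a shortest path. The integer intervals $[i-145n_{u_i},\,i+145n_{u_i}]$ cover $\{1,\dots,\ell\}$. Take a minimal subcover and order it from left to right. Its odd-numbered members are pairwise disjoint, and so are its even-numbered members.

Since the path is shortest, disjoint intervals correspond to disjoint balls. So in each of the two subfamilies, the numbers $n_{u_i}$ add up to at most $c$. The interval of $u_i$ contains at most $291n_{u_i}$ integers, and hence $\ell\le582c$.

By Theorem 2.2, $\operatorname{tw}(H)\le3\cdot582c+1$. For each crossing, delete from $G$ one end of one of its edges. What remains has a subdivision in $H$, so $\operatorname{tw}(G)\le\operatorname{tw}(H)+c\le1750c$. ∎

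The second conclusion uses the freedom to choose $p$.

**Lemma 5.2.** *Let $x\notin X$ be a vertex of $G$. There are two paths in $\Delta$ from $x$ to $X$ that share only $x$ and together have at most $2400c$ nodes.*

*Proof.* Choose $e$, $D'$ and $W$ as in Section 4. Let $K_0$ be the set of nodes of $W$ that can be reached from $x$ by hops, with no node forbidden. Some union $Y$ of fewer than $9c$ hops is connected and contains $K_0$.

Add to $Y$ a new node $\omega$ adjacent to all nodes of $X\cap K_0$. This set is non-empty by Lemma 4.1. Now $Y$ has at most $144c+5c=149c$ edges, and hence at most $149c$ blocks.

Suppose that a node $p\ne x,\omega$ separates $x$ from $\omega$ in $Y$. By Lemma 4.1, the set $K(p)\subseteq K_0$ contains a node of $X$. So some hop avoiding $p$ joins two nodes of $K_0$ that lie in different components of $Y-p$. Add this hop to $Y$.

This amounts to adding ears to $Y$. No ear increases the number of blocks. At least one ear joins different components of $Y-p$, and so decreases that number. After at most $149c$ additions, therefore, no single node separates $x$ from $\omega$.

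At that point $Y-\omega$ has at most $145c+15\cdot149c\le2400c$ nodes. Menger's theorem gives two internally disjoint $x$–$\omega$ paths in $Y$, and deleting $\omega$ yields the required paths. ∎

## 6 Height of Binary Trees

We can now prove the main estimate.

**Theorem 6.1.** *If a critical graph $G$ contains a subdivision of $B_h$, then $h\le50000\operatorname{cr}(G)$.*

Here is the plan. We follow a large set of leaves down the binary tree and, at the same time, down a breadth-first search tree of $\Delta$. In each step we either move one level deeper in the search tree, or find a new cycle around the remaining leaves. Lemma 5.1 limits the steps of the first kind, and Lemma 5.2 limits those of the second. A potential function shows that each step uses up only a bounded part of the height.

*Proof.* Put $c=\operatorname{cr}(G)$. We first assume that $G$ is 2-connected, and prove that $h\le49000c$. After subdividing all edges we may assume that $G$ is simple, so Sections 4 and 5 apply.

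*Preparation.* Let $S$ be a breadth-first search tree of $\Delta$, rooted at a node of $X$. Let $R$ be the union of the paths of $S$ from the nodes of $X$ to the root. By Lemma 5.1, $|R|\le5c\cdot582c$. Put $\lambda=\log(6000c^2)$. Then $\lambda\le15c$, so we may assume that $h>\lambda$.

The given subdivision of $B_h$ contains more than $|R|$ disjoint subtrees of height
$$h_0=h-\lceil\log(|R|+1)\rceil\ge h-\lambda.$$
One of them, say $T_0$, has no vertex in $R$. As $X\subseteq R$, the edges of $T_0$ are uncrossed. So $T_0$ is a subgraph of $\Delta$ that is disjoint from $R$.

The plane tree $R$ has $2(|R|-1)$ *corners*, that is, angles between consecutive edges at a node. From each leaf of $T_0$, follow $S$ towards the root until it first reaches $R$. Choose a corner, at a node $v_0$, through which the largest set $A_0$ of leaves arrives. Then $|A_0|\ge2^{h_0-\lambda}$.

Let $S_0$ be the subtree of $S$ that hangs from $v_0$ in this corner. A *branch* at a node $v$ of $S_0$ is the subtree of $S_0$ formed by a child of $v$ and all its descendants. The branches at $v$ are ordered clockwise, starting from the edge to the parent of $v$. For $v=v_0$ we start from the side of the chosen corner.

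*The descent.* A *state* is a triple $(A,v,T)$, where

- $T$ consists of a branching vertex or a leaf of $T_0$ together with all its descendants, and so is a subdivision of some $B_\eta$;
- $v$ is a node of $S_0$;
- $A$ is a non-empty set of leaves of $T$, all lying in branches at $v$.

The *potential* of this state is
$$\Phi=\log|A|-\eta/2.$$
We start from $(A_0,v_0,T_0)$, whose potential is at least $h_0/2-\lambda\ge(h-3\lambda)/2$. As long as $\Phi\ge4$, which implies $|A|\ge16$, we take one of the following steps.

(a) Suppose that some branch at $v$, with root $w$, contains at least $|A|/4$ elements of $A$. Replace $v$ by $w$, and keep only those elements of $A$ that lie in this branch and differ from $w$. At least $|A|/8$ elements remain, so $\Phi$ drops by at most 3.

(b) Otherwise, choose $y\in A$ in the first branch at $v$ that meets $A$, and $z\in A$ in the last such branch. We *discard* these two branches. The set $A^*$ of elements of $A$ in the other branches has more than $|A|/2$ members.

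Remove from $T$ the paths from its root to $y$ and to $z$. The other leaves of $T$ lie in subtrees hanging from these paths, and for each $i\ge1$ at most two of these subtrees have height $\eta-i$. Since $\sum_{i\ge1}2\cdot2^{-i/2}<5$, some hanging subtree $T'$, of height $\eta-i$, contains at least $2^{-i/2}|A^*|/5$ elements of $A^*$.

Pass to the state $(A^*\cap V(T'),\,v,\,T')$. The potential drops by at most $\log10<4$. We *record* the path $Q$ from $y$ to $z$ in $T$, and note that $Q$ is disjoint from $T'$.

Each step shrinks $A$, so the process ends, say after $N$ steps. The final potential is less than 4, and hence
$$\frac{h-3\lambda}{2}<4N+4. \tag{$*$}$$

*Counting the steps.* Fix a leaf $x$ in the final set $A$, and let $P$ be the path of $S$ from $x$ to $v_0$. By Lemma 5.1, $P$ has at most $582c$ nodes. The successive nodes $v$ all lie on $P$, so there are at most $582c$ steps of type (a).

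The paths recorded in different steps are disjoint, because each later path lies in the subtree $T'$ of every earlier step. The discarded branches are pairwise disjoint as well. Indeed, a branch discarded later meets the current set $A$, so it is, or lies inside, a branch that was kept earlier.

In particular, at most $582c$ steps of type (b) have a recorded path that meets $P$. Consider one of the other steps of type (b), with its data $v,y,z,Q$. Let $P_y$ and $P_z$ be the paths of $S$ from $y$ and $z$ to $v$, and let $y'$ and $z'$ be the neighbours of $v$ on them.

The graph $(Q\cup P_y\cup P_z)-v$ is connected and contains $y'$ and $z'$. Hence $Q\cup P_y\cup P_z$ contains a cycle $O$ through the edges $y'v$ and $vz'$. This cycle meets the tree $P\cup R$ only in $v$.

The leaf $x$ lies in a branch strictly between the two discarded ones. So the edge of $P$ that leads from $v$ towards $x$ lies in one of the two angles formed by $vy'$ and $vz'$. All other edges of $P\cup R$ at $v$ lie in the other angle. It follows that $O$ separates $x$ from $X\setminus\{v\}$.

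Take the two paths that Lemma 5.2 provides for $x$. They share only $x$, so one of them avoids $v$. This path must contain a node of $O-v$, and we charge the step to that node.

The charged node lies on the recorded path or in a discarded branch of the step. By the disjointness noted above, no node is charged more than twice. So there are at most $4800c$ such steps.

Altogether, $N\le582c+582c+4800c\le6000c$. By $(*)$,
$$h<8N+8+3\lambda\le49000c.$$

*The general case.* The crossing number is additive over blocks. Hence every block of $G$ that has an edge is critical, and so it is non-planar and 2-connected. There are thus at most $c$ such blocks, and fewer than $c$ cut vertices.

We may assume that $h>\lceil\log c\rceil$. The subdivision of $B_h$ contains at least $c$ disjoint subtrees of height $h-\lceil\log c\rceil$. One of them avoids all cut vertices and therefore lies in a single block. Applying the 2-connected case to this block gives $h\le49000c+\lceil\log c\rceil\le50000c$. ∎

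*Proof of Theorem 1.1.* The lower bounds are Corollary 3.2. Let $G$ be $k$-crossing-critical and put $c=\operatorname{cr}(G)$, so that $c\le2.5k+16$ by Theorem 2.1. Theorem 6.1 gives the upper bound on $f(k)$.

Tree-width is the maximum over blocks, and it does not decrease when edges are subdivided. So Lemma 5.1 gives $\operatorname{tw}(G)\le1750c$. Finally, Theorem 2.3 yields
$$\operatorname{pw}(G)\le(1750c+1)\cdot50000c+1=O(k^2).$$ ∎

## 7 Final Remarks

Theorem 1.1 determines the order of both the height of binary trees and the tree-width. It does not determine the order of the path-width, whose maximum now lies between $k-1$ and $O(k^2)$. Our upper bound is the product of two quantities that are each of order $k$ in the worst case. An improvement would have to show that they cannot reinforce each other in a single critical graph.

**Problem 7.1.** *Does every $k$-crossing-critical graph have path-width $O(k)$?*

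We have not tried to optimize the constant in Theorem 6.1, and it is surely far too large.

**Problem 7.2.** *Does $f(k)/k$ converge? Is the factor 2 in Corollary 3.2 best possible?*

Lastly, Lemma 2.4 relies on the fact that an uncrossed cycle separates the sphere. It would be interesting to know whether the linear bound also holds for graphs that are crossing-critical on another fixed surface.
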